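\documentclass[11pt,a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb}
\usepackage{geometry}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\XX}{\mathbb X}
\newcommand{\F}{\mathcal F}
\newcommand{\G}{\mathcal G}
\newcommand{\M}{\mathcal M}
\newcommand{\N}{\mathcal N}
\newcommand{\dif}{\mathrm d}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Hess}{Hess}

\title[A short proof of kinetic homogenisation]{A short proof of homogenisation\\ for anisotropic kinetic motions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
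Perruchaud showed that a particle moving at unit speed on a Riemannian manifold, with a direction shaken by a strong anisotropic noise, behaves on long time scales like an anisotropic Brownian motion. We derive this theorem from one Taylor formula, which, once conditioned on the past, gives both tightness and the martingale problem for the limit. The proof uses neither rough paths nor correctors, and it applies to bounded, exponentially mixing velocities. Convergence of the rough path lift follows as a corollary. We also show that the limit can explode on a complete and stochastically complete manifold.
\end{abstract}

\maketitle

\section{Introduction}

Fix $d\geq2$ and a Brownian motion $B$ in $\R^d$ with non-degenerate covariance $\Sigma$. In suitable orthonormal coordinates, $\Sigma=A^2$ with $A=\diag(\alpha_1,\dots,\alpha_d)$. Anisotropic kinetic Brownian motion with noise intensity $\sigma>0$ is the curve $x^\sigma$ whose velocity lives on the sphere $\mathbb S^{d-1}$ and solves
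\begin{equation}\label{eq.v}
\dif v^\sigma_t=\sigma\,\Pi_{(v_t^\sigma)^\perp}\circ\dif B_t,
\end{equation}
where $\Pi$ stands for orthogonal projection. Write $v$ for the solution with $\sigma=1$. By Brownian scaling, the rescaled displacement $t\mapsto x^\sigma_{\sigma^2t}-x_0$ has the law of
\begin{equation}\label{eq.X}
X^\sigma_t:=\sigma^{-2}\int_0^{\sigma^4t}v_u\,\dif u,\qquad 0\leq t\leq1.
\end{equation}

Now let $(\M,g)$ be a Riemannian manifold of dimension $d$, without boundary. Let $\pi:O\M\to\M$ be its orthonormal frame bundle and $H_1,\dots,H_d$ the canonical horizontal vector fields. Given a frame $z_0$, the rescaled kinetic motion on $\M$ is the development $q^\sigma=\pi(z^\sigma)$ of $X^\sigma$, defined by
\[
\dot z^\sigma_t=H_i(z^\sigma_t)\,\dot X^{\sigma,i}_t,\qquad z^\sigma_0=z_0.
\]
An index repeated up and down is summed. If $W$ is a Euclidean Brownian motion with covariance $\Gamma$, the projection of the solution of $\dif z_t=H_i(z_t)\circ\dif W^i_t$ is called anisotropic Brownian motion on $\M$ with covariance $\Gamma$.

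Such paths may have a finite lifetime. As in \cite[Section 3.3.3]{Per}, we regard them as continuous paths in the one-point compactification, absorbed at infinity. A basic neighbourhood of a path $w$ consists of the paths that stay uniformly close to $w$ on $[0,T]$, where $T\leq1$ is a time at which $w$ is still alive. We call convergence in this topology \emph{convergence up to explosion}. On paths that do not explode, it is uniform convergence.

\medskip

The isotropic motion was homogenised by Li \cite{Li1} with martingale methods, and by Angst, Bailleul and Tardif \cite{ABT} with rough paths. The anisotropic case is due to Perruchaud \cite{Per}, whose main results take the following form. Here $\mu$ is the invariant probability measure of $v$, and
\[
\Gamma:=\diag(\gamma_1,\dots,\gamma_d),\qquad \gamma_i:=2\int_0^\infty\E_\mu[v^i_0v^i_t]\,\dif t.
\]
The initial velocity may have any law.

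\begin{theorem}\label{thm.euclid}
As $\sigma\to\infty$, the process $X^\sigma$ converges in law to a Brownian motion $W$ with covariance $\Gamma$. Its canonical lift converges in law to the Stratonovich lift of $W$ in the $\nu$-H\"older rough path topology, for every $1/3<\nu<1/2$.
\end{theorem}

\begin{theorem}\label{thm.manifold}
On any Riemannian manifold, $q^\sigma$ converges in law, up to explosion, to anisotropic Brownian motion with covariance $\Gamma$. If $\M$ is complete and the limit does not explode, the convergence holds in $\mathcal C([0,1],\M)$.
\end{theorem}

The last hypothesis calls for a comment. In \cite[Theorem 1.3]{Per}, the manifold is complete and stochastically complete, and Section 3.3.4 of that paper takes for granted that the limit then does not explode. Whenever this is so, Theorem \ref{thm.manifold} gives uniform convergence. We show in Section \ref{sec.explosion} that it is not always so, and that uniform convergence then fails. On a general stochastically complete manifold, the theorem of \cite{Per} must therefore be read up to explosion, as it is stated above.

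Only one property of the velocity matters. Let $v$ be any bounded c\`adl\`ag process in $\R^d$, with natural filtration $(\F_t)$. We ask for a constant $\tau>0$ and a matrix-valued function $c$ such that, uniformly in $0\leq s\leq t$ and $r\geq0$,
\begin{equation}\label{eq.mix}
\big\|\E[v_t\,|\,\F_s]\big\|_{L^1}+\big\|\E[v_t\otimes v_{t+r}\,|\,\F_s]-c(r)\big\|_{L^1}\lesssim e^{-(t-s)/\tau}.
\end{equation}
We will see that $D:=\int_0^\infty c(r)\,\dif r$ then converges, and that $D+D^*$ is non-negative.

\begin{theorem}\label{thm.general}
Assume \eqref{eq.mix} and define $X^\sigma$ by \eqref{eq.X}. Let $V_1,\dots,V_d$ be smooth vector fields on a manifold $\N$, and fix $z_0\in\N$. The solution of
\begin{equation}\label{eq.ode}
\dot z^\sigma_t=V_i(z^\sigma_t)\,\dot X^{\sigma,i}_t
\end{equation}
started at $z_0$ converges in law, up to explosion, to the solution of
\begin{equation}\label{eq.sde}
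\dif z_t=V_i(z_t)\circ\dif W^i_t+\tfrac12D^{ij}[V_i,V_j](z_t)\,\dif t
\end{equation}
started at $z_0$, where $W$ is a Brownian motion with covariance $D+D^*$. If $D$ is diagonal, the conclusions of Theorems \ref{thm.euclid} and \ref{thm.manifold} hold for $v$, with $\Gamma=2D$.
\end{theorem}

This covers the extension to mixing and symmetric velocities in \cite[Theorems 1.4 and 4.1]{Per}; see Section \ref{sec.other}.

\medskip

The proof in \cite{Per} bounds correlations of all orders by a combinatorial argument, identifies a L\'evy process on a nilpotent group, and concludes with the continuity of the It\^o--Lyons map. Later routes to rough path limits of this kind rely on martingale decompositions \cite{ABP,DOP,ZLW}. The method of \cite{Li2} avoids rough paths; it solves a Poisson equation and proves a law of large numbers for a Markov noise.

Our proof consists of the Taylor formula \eqref{eq.taylor} and two estimates on its remainder. Applied to $|\cdot-z^\sigma_s|^4$, the formula gives tightness. Applied to a test function, it gives the generator of the limit. Applied to a homogeneous polynomial, it gives the rough path moment bounds. No corrector or approximating martingale is constructed, and time is not cut into blocks. The outside tools are Doeblin's theorem, Whitney's embedding theorem, Kolmogorov's tightness criterion, and uniqueness for the martingale problem with smooth coefficients.

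The ingredients have a long history, and we claim only the short way of combining them. Theorem \ref{thm.general} belongs to the family of limit theorems of Khasminskii \cite{Kha}, Papanicolaou and Kohler \cite{PK}, and Borodin \cite{Bor}. The plan of iterating the equation once, using mixing, and passing to a martingale problem is classical; see Kesten and Papanicolaou \cite{KP} and Kunita \cite{Kun}. The conditional expectations of Lemma \ref{lem.K} are those from which Kurtz \cite{Kur} builds perturbed test functions. Lemma \ref{lem.moment} adapts to differential equations the way Rio \cite{Rio} and Dedecker and Doukhan \cite{DD} bound the moments of dependent sums.

\medskip

Section \ref{sec.mixing} checks \eqref{eq.mix} on the sphere and derives the two estimates. The three theorems are proved in Section \ref{sec.proof}. Section \ref{sec.further}, on which those proofs do not depend, treats other velocities and the example of explosion.

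\section{Mixing estimates for the velocity}\label{sec.mixing}

Throughout, the constant hidden in $\lesssim$ may depend on the law of $v$, the vector fields, the test functions and the exponent $p$. It never depends on $\sigma$ or on the time variables.

\subsection{The diffusion on the sphere}

Let $(\epsilon_i)$ be the canonical basis of $\R^d$ and set $U_i(\theta):=\epsilon_i-\theta^i\theta$. For $\sigma=1$, equation \eqref{eq.v} has generator $L=\frac12\sum_i\alpha_i^2U_i^2$.

\begin{lemma}\label{lem.sphere}
This diffusion has a unique invariant probability measure $\mu$. For any initial law, it satisfies \eqref{eq.mix} with $c(r)=\E_\mu[v_0\otimes v_r]$, and this matrix is diagonal.
\end{lemma}

\begin{proof}
The operator $L$ is elliptic on a compact connected manifold, so its transition density at time $1$ is continuous and positive. By Doeblin's theorem, there is a unique invariant probability $\mu$, and the transition kernel satisfies
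\[
\sup_\theta\|P_t(\theta,\cdot)-\mu\|_{\mathrm{TV}}\lesssim e^{-t/\tau}
\]
for some $\tau>0$. A coordinate reflection sends each $U_i$ to $\pm U_i$, so it commutes with $L$. By uniqueness it preserves $\mu$, and hence the law of the stationary process. Thus $\mu$ is centred and $c(r)$ is diagonal. To get \eqref{eq.mix}, use the Markov property and apply the total variation bound to the functions $\theta$ and $\theta\otimes\E_\theta[v_r]$.
\end{proof}

The next formula, from \cite[Proposition 1.1]{Per}, is not needed for the convergence. It makes $\mu$ explicit and has a quick direct proof.

\begin{lemma}\label{lem.density}
The density of $\mu$ on the sphere is proportional to $\rho(\theta):=|A^{-1}\theta|^{1-d}$.
\end{lemma}

\begin{proof}
On the sphere, $\dv U_i=(1-d)\theta^i$. Since $\rho$ is homogeneous of degree $1-d$, we also have $U_i\rho=\partial_i\rho-(1-d)\theta^i\rho$. Therefore
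\[
\alpha_i^2\dv(\rho U_i)=\alpha_i^2\,\partial_i\rho=(1-d)\,|A^{-1}\theta|^{-1-d}\,\theta^i.
\]
As $\theta^iU_i=0$, it follows that $2\rho Lf=\sum_i\alpha_i^2\dv\big(\rho\,(U_if)\,U_i\big)$, whose integral is zero.
\end{proof}

\subsection{Two conditional estimates}

From here to the end of Section \ref{sec.proof}, $v$ is any bounded c\`adl\`ag process satisfying \eqref{eq.mix}. We write $X$ for $X^\sigma$, so that $\dot X_u=\sigma^2v_{\sigma^4u}$, and $\E_u$ for conditional expectation given $\F_{\sigma^4u}$. For $0\leq u\leq t\leq1$, set
\[
K_{ut}:=\dot X_u\otimes(X_t-X_u)=\int_0^{\sigma^4(t-u)}v_{\sigma^4u}\otimes v_{\sigma^4u+r}\,\dif r.
\]

\begin{lemma}\label{lem.K}
The function $c$ is integrable, and the following hold.
\begin{enumerate}
\item[(i)] For $1\leq p<\infty$, we have $\|\E_u[X_t-X_u]\|_{L^p}\lesssim\sigma^{-2}$ and $\|\E_uK_{ut}\|_{L^p}\lesssim1$.
\item[(ii)] Fix $0<u<t$ and set $u':=u-\sigma^{-3}$. Then $\E_{u'}K_{ut}\to D$ in $L^1$ as $\sigma\to\infty$.
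\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{eq.mix}, $c(r)$ is the limit of $\E\big[v_t\otimes\E[v_{t+r}|\F_t]\big]$ as $t\to\infty$, so $|c(r)|\lesssim e^{-r/\tau}$.

Since $v$ is bounded, \eqref{eq.mix} gives $\|\E[v_{s+r}|\F_s]\|_{L^p}\lesssim e^{-r/(p\tau)}$. Integrating in $r$ proves the first bound in (i). The second follows because $\dot X_u$ is $\F_{\sigma^4u}$-measurable and $|\dot X_u|\lesssim\sigma^2$.

Finally, $\sigma^4(u-u')=\sigma$. So \eqref{eq.mix} shows that $\E_{u'}K_{ut}$ differs from $\int_0^{\sigma^4(t-u)}c(r)\,\dif r$ by $O(\sigma^4e^{-\sigma/\tau})$ in $L^1$, which proves (ii).
\end{proof}

In particular, $\E[X_1\otimes X_1]=\int_0^1\E[K_{u1}+K_{u1}^*]\,\dif u$ tends to $D+D^*$ by dominated convergence, so this matrix is non-negative.

\section{Proof of the main results}\label{sec.proof}

Let $V_1,\dots,V_d$ be smooth vector fields on $\R^n$, let $y$ solve \eqref{eq.ode} on $[s,t]$, and let $f$ be smooth. The Lipschitz function
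\[
u\mapsto f(y_u)+V_jf(y_u)\,(X_t-X_u)^j
\]
has derivative $V_iV_jf(y_u)K^{ij}_{ut}$ almost everywhere. This gives the pathwise Taylor formula
\begin{equation}\label{eq.taylor}
f(y_t)-f(y_s)=V_jf(y_s)\,(X_t-X_s)^j+\int_s^tV_iV_jf(y_u)\,K^{ij}_{ut}\,\dif u.
\end{equation}

\subsection{Tightness}

\begin{lemma}\label{lem.moment}
Let $y$ be a bounded solution of \eqref{eq.ode} on $[s,1]$, with $y_s$ measurable with respect to $\F_{\sigma^4s}$. Let $F\geq0$ be smooth with $F(0)=0$, and put $f:=F(\cdot-y_s)$. Suppose that, for some constants $p>2$ and $\kappa$, and for all $i,j$,
\[
|V_iV_jf|\leq\kappa f^{1-2/p}\quad\text{along }y.
\]
Then $\E f(y_t)\leq C(t-s)^{p/2}$, where $C$ depends only on $p$, $\kappa$ and the law of $v$.
\end{lemma}

\begin{proof}
The function $f$ attains its minimum $0$ at $y_s$, so \eqref{eq.taylor} reduces to its integral term. Take expectations, and condition the integrand on $\F_{\sigma^4u}$. With $m(t):=\sup_{s\leq u\leq t}\E f(y_u)$, H\"older's inequality and Lemma \ref{lem.K}(i) give
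\[
\E f(y_t)\lesssim\kappa\int_s^t\big(\E f(y_u)\big)^{1-2/p}\,\|\E_uK_{ut}\|_{L^{p/2}}\,\dif u\lesssim\kappa\,(t-s)\,m(t)^{1-2/p}.
\]
The right-hand side increases with $t$, so it also bounds $m(t)$. As $m(t)$ is finite, we obtain $m(t)^{2/p}\lesssim\kappa\,(t-s)$.
\end{proof}

Suppose that the $V_i$ have compact support. Then $z^\sigma$ stays in a fixed ball, on which the first two derivatives of $|\cdot-z^\sigma_s|^4$ are $O(|\cdot-z^\sigma_s|^2)$. The lemma applies with $p=4$ and yields
\begin{equation}\label{eq.tight}
\E|z^\sigma_t-z^\sigma_s|^4\lesssim(t-s)^2.
\end{equation}
By Kolmogorov's criterion, the laws of the $z^\sigma$ are tight in $\mathcal C([0,1],\R^n)$.

\subsection{The limit}

Equation \eqref{eq.sde} has generator $\G:=D^{ij}V_iV_j$. Recall the following fact \cite[Chapters 5 and 6]{SV}. When the $V_i$ are smooth and compactly supported, the law of its solution is the only law on continuous paths $w$ started at $z_0$ under which $f(w_t)-\int_0^t\G f(w_u)\,\dif u$ is a martingale for every $f\in\mathcal C^\infty_c(\R^n)$.

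\begin{proposition}\label{prop.compact}
If the $V_i$ have compact support in $\R^n$, then $z^\sigma$ converges in law to $z$ in $\mathcal C([0,1],\R^n)$.
\end{proposition}

\begin{proof}
Fix $f\in\mathcal C^\infty_c(\R^n)$ and $s<t$. Let $\Phi$ be a fixed bounded continuous functional of the path on $[0,s]$, evaluated at $z^\sigma$. By \eqref{eq.tight} and the fact just recalled, it is enough to show that
\[
\E\Big[\Phi\Big(f(z^\sigma_t)-f(z^\sigma_s)-\int_s^t\G f(z^\sigma_u)\,\dif u\Big)\Big]\longrightarrow0.
\]
Set $Y_{ij}(u):=\Phi\,V_iV_jf(z^\sigma_u)$. By \eqref{eq.taylor}, this expectation equals
\[
\E\big[\Phi\,V_jf(z^\sigma_s)\,\E_s[X_t-X_s]^j\big]+\int_s^t\E\big[Y_{ij}(u)\,(\E_uK_{ut}-D)^{ij}\big]\,\dif u.
\]
By Lemma \ref{lem.K}(i), the first term is $O(\sigma^{-2})$ and the integrand is uniformly bounded.

It remains to see that the integrand tends to $0$ for each $u\in(s,t)$. Take $\sigma$ large enough that $u'=u-\sigma^{-3}\geq s$. The speed of $z^\sigma$ is $O(\sigma^2)$, so $|Y(u)-Y(u')|\lesssim\sigma^{-1}$. Using Lemma \ref{lem.K}(i) again, and then conditioning at time $u'$, we find that the integrand equals
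\[
\E\big[Y_{ij}(u')\,(\E_{u'}K_{ut}-D)^{ij}\big]+O(\sigma^{-1}).
\]
This tends to $0$ by Lemma \ref{lem.K}(ii).
\end{proof}

\subsection{Passing to manifolds}

Let $\N$ and the $V_i$ be as in Theorem \ref{thm.general}. Embed $\N$ as a closed submanifold of some $\R^n$ and extend the $V_i$ smoothly. Solutions started on $\N$ remain on $\N$ until they explode \cite[Section 1.2]{Hsu}, so we may assume that $\N=\R^n$.

Multiply the $V_i$ by a compactly supported cut-off equal to $1$ on the open ball $B_R$, and call $z^{\sigma,R}$ and $z^R$ the resulting solutions. They agree with $z^\sigma$ and $z$ until they leave $B_R$.

Let $O$ be an open set of paths. Define $O_R$ as the set of paths $w$ for which there exist $T\leq1$ and $\eta>0$ such that $w([0,T])\subset B_R$ and every path within $\eta$ of $w$ on $[0,T]$ lies in $O$. The sets $O_R$ are open and increase to $O$. Membership in $O_R$ depends only on the path before it leaves $B_R$. Hence Proposition \ref{prop.compact} gives
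\[
\liminf_{\sigma\to\infty}\Prob(z^\sigma\in O)\geq\liminf_{\sigma\to\infty}\Prob(z^{\sigma,R}\in O_R)\geq\Prob(z^R\in O_R)=\Prob(z\in O_R).
\]
Letting $R\to\infty$ proves the convergence of $z^\sigma$ stated in Theorem \ref{thm.general}.

Assume from now on that $D$ is diagonal, so that the drift in \eqref{eq.sde} vanishes. By Lemma \ref{lem.sphere}, this includes the velocity \eqref{eq.v}, with $2D=\Gamma$.

\begin{proof}[Proof of Theorem \ref{thm.manifold}]
Take $\N=O\M$ and $V_i=H_i$. The map $\pi$ is proper, so it acts continuously on paths, and the first claim follows. If $\M$ is complete, $q^\sigma$ does not explode, because its speed is bounded. If the limit does not explode either, all the laws are carried by $\mathcal C([0,1],\M)$, where the topology is the uniform one.
\end{proof}

\subsection{The rough path lift}

\begin{proof}[Proof of Theorem \ref{thm.euclid}]
Put $\XX_{ts}:=\int_s^t(X_u-X_s)\otimes\dif X_u$. For fixed $s$, the path $y_t:=(X_t-X_s,\XX_{ts})$ starts at $0$ and solves \eqref{eq.ode} for the vector fields
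\[
V_i=\frac\partial{\partial x^i}+x^k\frac\partial{\partial\mathsf x^{ki}}\quad\text{on}\quad\R^d\times(\R^d)^{\otimes2}\ni(x,\mathsf x).
\]
Taking $s=0$, we deduce from the previous subsection that $(X,\XX_{\cdot0})$ converges in law to $(W,\int_0^\cdot W\otimes\circ\dif W)$ for the uniform topology.

Give weight $1$ to $x$ and weight $2$ to $\mathsf x$. If $p$ is a positive multiple of $4$, then $F:=|x|^p+|\mathsf x|^{p/2}$ is a homogeneous polynomial of weight $p$, positive away from $0$. Each $V_i$ lowers the weight by one, so $|V_iV_jF|\lesssim F^{1-2/p}$. Lemma \ref{lem.moment} gives
\[
\E\big[|X_t-X_s|^p+|\XX_{ts}|^{p/2}\big]\lesssim(t-s)^{p/2}.
\]
By Kolmogorov's criterion for rough paths \cite[Appendix A]{FV}, such bounds for arbitrarily large $p$ imply tightness in the $\nu$-H\"older rough path topology for $1/3<\nu<1/2$. A rough path is determined by its increments from time $0$, so the only possible limit is the Stratonovich lift of $W$.
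\end{proof}

Both proofs used only \eqref{eq.mix} and the fact that $D$ is diagonal, so Theorem \ref{thm.general} is now fully proved.

\section{Further remarks}\label{sec.further}

\subsection{Other velocity processes}\label{sec.other}

In \cite[Theorem 4.1]{Per}, the velocity is bounded, c\`adl\`ag and stationary, and its law is invariant under coordinate reflections. It also satisfies
\[
|\operatorname{Cov}(Y,Z)|\lesssim\|Y\|_\infty\|Z\|_\infty\,e^{-(t-s)/\tau}
\]
whenever $Y$ depends on the path up to time $s$ and $Z$ on the path from time $t$ on. Choosing for $Y$ the sign of $\E[Z|\F_s]-\E Z$, we get
\[
\|\E[Z|\F_s]-\E Z\|_{L^1}\lesssim\|Z\|_\infty\,e^{-(t-s)/\tau}.
\]
By symmetry, $v$ is centred and $c(r)=\E[v_0\otimes v_r]$ is diagonal. The choices $Z=v^i_t$ and $Z=v^i_tv^j_{t+r}$ now give \eqref{eq.mix}, so Theorem \ref{thm.general} applies. The covariance is $2\int_0^\infty c(r)\,\dif r$; the factor $2$ appears in \cite[Theorem 1.2]{Per} but is omitted in \cite[Theorem 4.1]{Per}.

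Without the symmetry, the bracket term in \eqref{eq.sde} accounts for the drift in the L\'evy area observed in \cite[Section 4.2.1]{Per}. See \cite{EFO} for a general discussion of this correction.

\subsection{Stochastic completeness is not enough}\label{sec.explosion}

Lyons \cite{Lyo} showed that a bounded change of metric can destroy stochastic completeness. The example below is in the same spirit. Two diffusions escape in different directions, and we speed up time in only one of these directions.

\begin{proposition}
In dimension $6$, there exist a non-degenerate $\Sigma$, a complete and stochastically complete manifold $\M$, and a frame $z_0$, for which the limit in Theorem \ref{thm.manifold} explodes before time $1$ with positive probability. In this example, $q^\sigma$ has no limit in law in $\mathcal C([0,1],\M)$.
\end{proposition}

\begin{proof}
\emph{The covariance.} Take $\Sigma=\diag(\beta^2I_3,I_3)$ with $0<\beta\leq1$. By symmetry, $\Gamma=\diag(aI_3,bI_3)$. We claim that $0<a<b$ when $\beta$ is small. A direct computation gives
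\[
L\theta^i=-\tfrac12k_i(\theta)\,\theta^i,\qquad k_i(\theta):=\alpha_i^2+\tr\Sigma-2\langle\theta,\Sigma\theta\rangle\in[1,7].
\]
Let $T$ be the first zero of $v^i$. By the strong Markov property and reflection symmetry, $\psi(t):=\E_\mu[v^i_0v^i_t]$ equals $\E_\mu[v^i_0v^i_{t\wedge T}]$. Since $v^i_0v^i_{t\wedge T}\geq0$, It\^o's formula gives $-\frac72\psi\leq\psi'\leq-\frac12\psi$. Thus
\[
\tfrac47\,m_i\leq\gamma_i\leq4\,m_i,\qquad m_i:=\int(\theta^i)^2\,\dif\mu.
\]
Write $\theta'=(\theta^1,\theta^2,\theta^3)$. The function $\rho$ of Lemma \ref{lem.density} is at most $(\beta/|\theta'|)^5$, and its integral over $\{|\theta'|\leq\beta\}$ is of order $\beta^3$. Hence $m_1\to0$ and $m_4\to1/3$ as $\beta\to0$. This proves the claim, and we fix such a $\beta$.

\smallskip

\emph{The manifold.} Start from the product of two hyperbolic $3$-spaces,
\[
g_0=\sum_{k=1,2}\big(\dif r_k^2+e^{2r_k}|\dif y_k|^2\big),\qquad r_k\in\R,\quad y_k\in\R^2.
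\]
Below, norms, adjoints, gradients, $\Hess$ and $\Delta$ refer to $g_0$. The Hessian $h_k$ of $r_k$ is an orthogonal projection of rank $2$, whose range is tangent to the $k$-th factor.

Choose $1<l<l'<b/a$ and a smooth $\chi:\R\to[0,1]$ equal to $0$ below $l$ and to $1$ above $l'$. Set
\[
g:=e^{2\phi}g_0,\qquad\phi:=-\chi(r_1/R)\,\chi(r_2/r_1)\log r_1\quad\text{if }r_1>R,\qquad\phi:=0\quad\text{otherwise}.
\]
For $r_1>R\geq3$, we have $|\dif\phi|\lesssim(\log r_1)/r_1$, uniformly in $R$. Fix $R$ so large that $|\dif\phi|\leq1/4$. The metric $g$ is complete, since $e^\phi\geq1/\max(1,r_1)$ and $r_1$ is $1$-Lipschitz for $g_0$.

We run diffusions on a new clock $t$, which multiplies their generators by $e^{2\phi}$. The true time is then $\int e^{2\phi}\,\dif t$. On this clock, the Brownian motion of $g$ has generator $\frac12\Delta+2\operatorname{grad}\phi$. Each $r_k$ is a Brownian motion with drift $1+2\partial_{r_k}\phi\in[\frac12,\frac32]$, and the coefficients of $y_k$ depend only on $r_k$, so the process is defined for all $t$. Moreover $r_1\to\infty$, so both drifts tend to $1$ and $r_2/r_1\to1$. Therefore $\phi$ eventually vanishes along the path, and the true lifetime is infinite. This shows that $g$ is stochastically complete.

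\smallskip

\emph{Two drift estimates.} On the new clock, the anisotropic motion has generator $\widetilde\G:=\frac12e^{2\phi}\sum_i\gamma_iH_i^2$. At a frame $(e_1,\dots,e_6)$, let $P$ be the orthogonal projection on the span of $e_1,e_2,e_3$, and let $Q$ be the one on the second factor. The quantity $N:=\tr(PQ)\geq0$ measures how far the frame is from being aligned with the product.

The vectors $\xi_i:=e^\phi e_i$ are orthonormal for $g_0$, and
\[
S:=\sum_i\gamma_i\,\xi_i\xi_i^*=aP+b(1-P).
\]
Let $\nabla$ and $\nabla^0$ be the connections of $g$ and $g_0$. The flow of $H_i$ transports the frame, and hence $P$, in parallel along a geodesic of $g$. So
\[
\widetilde\G r_k=\frac12\sum_i\gamma_i\nabla^2_{\xi_i,\xi_i}r_k,\qquad\widetilde\G N=\frac12\sum_i\gamma_i\tr\big(P\,\nabla^2_{\xi_i,\xi_i}Q\big).
\]
Now $\nabla_\xi-\nabla^0_\xi=\dif\phi(\xi)\,\mathrm{Id}+\xi\,(\operatorname{grad}\phi)^*-(\operatorname{grad}\phi)\,\xi^*$ and $\nabla^0Q=0$. For a unit vector $\xi$, this gives
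\[
\nabla^2_{\xi,\xi}r_k=\xi^*h_k\xi+O(|\dif\phi|),\qquad\nabla^2_{\xi,\xi}Q=\big[[\xi\xi^*,\Hess\phi],Q\big]+O(|\dif\phi|^2).
\]

In the region $\Omega:=\{r_1>l'R,\ r_2>l'r_1\}$, we have $\phi=-\log r_1$ and $\Hess\phi=-h_1/r_1+O(r_1^{-2})$. Since $h_1Q=Qh_1=0$, we also have $\tr\big(P[[P,h_1],Q]\big)=-2\tr(h_1PQP)\leq0$. Hence, in $\Omega$,
\begin{equation}\label{eq.N}
\widetilde\G N=-\frac{b-a}{r_1}\tr(h_1PQP)+O(r_1^{-2})\leq Cr_1^{-2}.
\end{equation}
Next, $h_2\leq Q$ and $h_1\leq1-Q$, so $\tr(Ph_2)$ and $\tr((1-P)h_1)$ both lie in $[0,N]$. Writing $r=(r_1,r_2)$, we obtain in $\Omega$
\begin{equation}\label{eq.r}
\widetilde\G r=\tfrac12\big(\tr(Sh_1),\tr(Sh_2)\big)+O(r_1^{-1})=(a,b)+O(N+r_1^{-1}).
\end{equation}

\smallskip

\emph{Explosion.} Fix $\eta>0$ so small that, for large $t$, the condition $|r-(a,b)t|\leq\eta t$ places the point in $\Omega$ and forces $r_1\geq at/2$. Start the new clock at a large time $t_0$, from a frame with $r=(a,b)t_0$ and $N=0$. Stop the process as soon as $N=\delta$ or $|r-(a,b)t|=\eta t$. Here $\delta>0$ is fixed so small that, for large $t_0$, the error term in \eqref{eq.r} is at most $\eta/2$ until then.

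By \eqref{eq.N} and optional stopping, the first kind of stop has probability $O(\int_{t_0}^\infty t^{-2}\,\dif t)=O(1/t_0)$. The second kind requires the martingale part of $r$ to reach size $\eta t/2$ at some time $t\geq t_0$. Its bracket grows at a bounded rate, so Doob's inequality on the intervals $[2^jt_0,2^{j+1}t_0]$ bounds this probability by $O(1/t_0)$ as well.

For large $t_0$, the process is therefore never stopped with probability at least $1/2$. On that event, its true lifetime is at most
\[
\int_{t_0}^\infty\Big(\frac{at}2\Big)^{-2}\dif t=\frac4{a^2t_0}<1.
\]
Finally, the paths that leave a given compact set form an open set, which contains all exploding paths. By Theorem \ref{thm.manifold}, $q^\sigma$ leaves any given compact set with probability at least $1/2-o(1)$. So its laws are not tight in $\mathcal C([0,1],\M)$ along any sequence $\sigma\to\infty$.
\end{proof}

\end{document}
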